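\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lemme}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mac}{\mathsf{Mac}}
\newcommand{\Dia}{\mathrm D}
\newcommand{\Capa}{\mathrm C}
\newcommand{\Vol}{\mathrm V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rr}{\bar r}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
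\renewcommand{\tilde}{\widetilde}

\title{\normalsize\textbf{OPTIMAL RATES FOR THE MACROSCOPIC EQUIVALENCE\\ OF CRITICAL GAUSSIAN FREE FIELD CLUSTERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
We consider sign clusters of the metric graph Gaussian free field below the mean-field regime. According to a theorem of Drewitz, Pr\'evost and Rodriguez, a cluster which is macroscopic for one of diameter, capacity and volume is macroscopic for the other two, up to an error probability that decays like a small power. We find the true order of the logarithm of this probability for every ordered pair of these notions, and we show that the one-arm hypothesis of the theorem is necessary. As an application, every cluster in a subsequential scaling limit on $\Z^d$, $d=3,4,5$, has positive and finite Hausdorff measure for the gauge $\rho^{1+d/2}\sqrt{\log\log(1/\rho)}$.
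\end{abstract}

\tableofcontents

\section{Main results}

We investigate the geometry of large sign clusters of the Gaussian free field on a metric graph. By \cite{Lupu}, these are also the clusters of the loop soup of intensity $1/2$. Our starting point is the macroscopic equivalence property of Drewitz, Pr\'evost and Rodriguez \cite[Theorem~1.1]{DPR}. Theorem~\ref{T:main} replaces its polynomial error term by matching upper and lower bounds, and Proposition~\ref{P:converse} shows that its hypothesis cannot be weakened. Theorem~\ref{T:gauge} then gives the exact Hausdorff gauge of the limiting clusters on $\Z^d$.

The setting is that of \cite{DPR}. Let $(G,\lambda)$ be a weighted graph with graph distance $d$, closed balls $B(x,R)$ and Green function $g$, and put $\lambda_x=\sum_y\lambda_{x,y}$. We assume throughout that, for some $0<\nu\le\alpha-2$,
\begin{equation}\label{eq:standing}
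\lambda_{x,y}\ge c\lambda_x\ \ (x\sim y),\qquad \lambda(B(x,R))\asymp R^\alpha\ \ (R\ge1),\qquad g(x,y)\asymp(d(x,y)\vee1)^{-\nu}.
\end{equation}
On $\Z^d$, where $\alpha=d$ and $\nu=d-2$, we use the $\ell^\infty$-distance instead. Geodesics may then have diagonal steps, which affects nothing below. For $A\subset G$, let $\partial A$ be its inner vertex boundary, $B(A,\rho)$ its $\rho$-neighbourhood, and $\tilde A$ the union of $A$ with the cables having both ends in $A$. Let $\phi$ be the free field on the metric graph. Low dimensionality is expressed by the condition $\sup q<\infty$, where
\[
q(R)=\sup_{x\in G}R^{\nu/2}\,\P\big(x\leftrightarrow\partial B(x,R)\text{ in }\{\phi>0\}\big),\qquad R\ge1.
\]
It holds if $\alpha>2\nu$ \cite{DPRarm} and on $\Z^3,\Z^4,\Z^5$ \cite{CD1}, and it fails if $2\alpha<3\nu$ \cite{RSZ}.

\subsection{Rates in the equivalence of macroscopic clusters}

For $r\ge1$ fix a set $\Lambda_r\subset G$ such that the balls $B(y,r)$, $y\in\Lambda_r$, cover $G$ and the balls $B(y,r/3)$ are disjoint. Let $\Lambda_r=G$ for $r<1$. We write
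\[
|K|_r=|\{y\in\Lambda_r:B(y,r)\cap K\neq\emptyset\}|,\qquad \rr=r\vee1,\qquad d_f=\alpha-\nu/2.
\]
Let $\mathcal C_{x,R}$ be the family of connected components of $\{\phi>0\}\cap\tilde B(x,R)$. Their sizes are measured on their vertex sets. We consider four notions of being macroscopic:
\begin{align*}
\Mac^s_{x,R}(\Dia)&=\{K\in\mathcal C_{x,R}:\diam(K)\ge sR\},\\
\Mac^s_{x,R}(\Capa)&=\{K\in\mathcal C_{x,R}:\capa(K)\ge(sR)^\nu\},\\
\Mac^s_{x,R}(\Vol_r)&=\{K\in\mathcal C_{x,R}:|K|_r\ge(sR/\rr)^{d_f}\},\\
\Mac^s_{x,R}(\cL)&=\{K\in\mathcal C_{x,R}:K\text{ contains a loop of diameter at least }sR\}.
\end{align*}
The last line refers to the coupling of $\phi$ with the loop soup $\cL$. For $\mathrm X,\mathrm Y\in\{\Dia,\Capa,\Vol_r\}$, \cite[Theorem~1.1]{DPR} states that $\Mac^t_{x,R}(\mathrm X)\subset\Mac^s_{x,R}(\mathrm Y)$ except with probability $Cs^c$, provided that $s\le ct^C$. The correct rates turn out to depend on the ratio $u=t/s$, through the following functions $\Psi_{\mathrm X,\mathrm Y}(u)$.
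\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
(\mathrm X,\mathrm Y)&\nu<1&\nu=1&\nu>1\\\hline
(\Dia,\Vol_r)&u^{d_f/(d_f-1)}&u^{d_f/(d_f-1)}&u^{d_f/(d_f-1)}\\
(\Dia,\Capa)&\infty&e^u&u^{\nu/(\nu-1)}\\
(\Capa,\Vol_r)&u^{d_f/(d_f-1)}&(u\log u)^{d_f/(d_f-1)}&u^{\nu d_f/(d_f-\nu)}\\
(\Capa,\Dia)&\infty&\infty&\infty\\
(\Vol_r,\Dia),\ (\Vol_r,\Capa)&u^{2d_f}&u^{2d_f}&u^{2d_f}\\
(\Dia,\cL)&u&u&u
\end{array}
\]
If $d_f\le\nu$, we set $\Psi_{\Capa,\Vol_r}=\infty$.

\begin{The}\label{T:main}
Assume that $\sup q<\infty$. Let $x\in G$, $r\ge0$, $t\in(0,1]$, $u\ge C$, $s=t/u$ and $R\ge C\rr/s$. For every pair in the table,
\begin{equation}\label{eq:upper}
\P\big(\Mac^t_{x,R}(\mathrm X)\not\subset\Mac^s_{x,R}(\mathrm Y)\big)\le Ct^{-\alpha}\exp\{-\Psi_{\mathrm X,\mathrm Y}(cu)\},
\end{equation}
where, for the pair $(\Vol_r,\Capa)$ only, $\Psi_{\mathrm X,\mathrm Y}(cu)$ is replaced by its minimum with $c(tR/\rr)^{d_f}$. If in addition $t\le c$ and $R/\rr$ is large enough depending on $s$ and $t$, then
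\begin{equation}\label{eq:lower}
\P\big(\Mac^t_{x,R}(\mathrm X)\not\subset\Mac^s_{x,R}(\mathrm Y)\big)\ge\exp\{-\Psi_{\mathrm X,\mathrm Y}(Cu)\}.
\end{equation}
Moreover, for all $a\ge1$ and $R\ge C\rr$,
\begin{equation}\label{eq:toolarge}
\P\big(\exists K\in\mathcal C_{x,R}:|K|_r\ge a(R/\rr)^{d_f}\big)\le Ce^{-ca^2}.
\end{equation}
\end{The}

Even a weak form of the conclusion forces the hypothesis.

\begin{Prop}\label{P:converse}
Assume only \eqref{eq:standing}. Suppose that there are $s>0$ and $R_0<\infty$ such that $\P(\Mac^{1/4}_{x,R}(\Dia)\not\subset\Mac^s_{x,R}(\Vol_0))\le1/10$ for all $x\in G$ and $R\ge R_0$. Then $\sup q<\infty$.
\end{Prop}

\begin{Rk}
\begin{enumerate}[1),leftmargin=*]
\item Take $G=\Z^d$, $d\in\{3,4,5\}$, with $t$ a small constant and $R$ large. The probability that some cluster of diameter at least $tR$ has fewer than $\eps R^{1+d/2}$ vertices is $\exp\{-\Theta(\eps^{-2/d})\}$. The probability that one has capacity below $\eps R^{d-2}$ is $\exp\{-\Theta(\eps^{-1/(d-3)})\}$ for $d=4,5$, and $\exp\{-e^{\Theta(1/\eps)}\}$ for $d=3$.
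\item In \cite{DPR}, the definition of $\Mac^s_{x,R}(\Vol_r)$ also asks that $|K|_r\le(R/s\rr)^{d_f}$. The bound \eqref{eq:toolarge} covers this variant. The volume of the largest cluster is studied in \cite{DPRvol,Zhang}, and we claim no novelty for \eqref{eq:toolarge} when $r=0$. The last row of the table quantifies \cite[Corollary~1.2]{DPR}. Earlier estimates on the capacity of a crossing cluster are in \cite{DPRarm}, \cite[Corollary~4.2]{DPR} and \cite{Gao}. We do not revisit the part of \cite[Theorem~1.1]{DPR} that counts macroscopic clusters.
\item We use neither \cite[Theorem~1.1]{DPR} nor the boundary estimate \cite[Proposition~5.1]{DPR} on which it relies. The proof of that estimate discards the loops visiting $B(x,(1-s)R)$. We were unable to justify this step, since such a loop may leave $B(x,R)$ and come back to a cluster confined to the boundary layer. Proposition~\ref{P:slab} below gives a stronger estimate by a different argument.
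\end{enumerate}
\end{Rk}

\subsection{Application: Hausdorff measure of scaling limits on $\Z^d$}

Let $G=\Z^d$, $d\in\{3,4,5\}$, and let $\mathscr E_n$ be the family of the sets $n^{-1}\overline K$, $K\in\mathcal C_{0,n}$. We consider subsequential limits in law of $\mathscr E_n$ for the distance of \cite[Section~7.1]{DPR}, which matches the large members of two families in Hausdorff distance. By \cite[Theorem~1.4]{DPR}, the limiting sets have dimension $1+d/2$, as predicted in \cite{W2}. See \cite{CD2} concerning uniqueness of the limit. Let $\mathcal H^{\mathfrak h}$ be the Hausdorff measure with gauge
\[
\mathfrak h(\rho)=\rho^{1+d/2}\sqrt{\log\log(1/\rho)}.
\]

\begin{The}\label{T:gauge}
If $\mathscr E$ is a subsequential limit of $(\mathscr E_n)$, then a.s.\ $0<\mathcal H^{\mathfrak h}(K)<\infty$ for every $K\in\mathscr E$.
\end{The}

Both theorems rest on Proposition~\ref{P:good}. It says that every path crossing a given ball is attached to a piece of cluster of typical size, which we call a seed, with high probability \emph{whatever the loop soup does away from that ball}. Peierls arguments thus become available despite the long-range correlations.

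Section~\ref{S:prep} collects the tools. Section~\ref{S:bulk} attaches seeds to paths far from $\partial B(x,R)$, using the obstacle method of \cite{DPRarm,DPR}. Section~\ref{S:slab} excludes long paths along $\partial B(x,R)$, and Section~\ref{S:good} proves Proposition~\ref{P:good}. Theorem~\ref{T:main} and Proposition~\ref{P:converse} are proved in Section~\ref{S:rates}, and Theorem~\ref{T:gauge} in Section~\ref{S:gauge}.

Except in the proof of Proposition~\ref{P:converse}, we assume that $\sup q<\infty$. Constants $c,C$ depend only on the quantities in \eqref{eq:standing} and on $\sup q$. They may vary between occurrences unless they carry an index.

\section{Some preparation}\label{S:prep}

\subsection{Potential theory}

Let $P_z$ be the law of the walk $X$, or of the corresponding diffusion on the cables. We write $H_A$ and $T_A$ for entrance and exit times, and $e_A$ for the equilibrium measure. We fix a sufficiently large constant $L\ge100$. The following consequences of \eqref{eq:standing} are standard, see \cite[Section~2.3]{DPR} and \cite{DPRgeo}. Degrees are bounded, $\lambda_x\asymp1$, and for $\rho\ge1$ one has $\capa(B(y,\rho))\asymp\rho^\nu$ and $E_y[T_{B(y,\rho)}]\asymp\rho^{\alpha-\nu}$. For finite $A$, one has $P_z(H_A<\infty)=\sum_pg(z,p)e_A(p)$, and
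\begin{gather}
P_z(H_A<T_{B(y,L\rho)})\ge c\rho^{-\nu}\capa(A)\quad\text{if }A\cup\{z\}\subset B(y,\rho),\label{eq:hit}\\
\sum_{p,p'\in A}g(p,p')\le C|A|^{2d_f/\alpha},\qquad\capa(A)\ge c|A|^{\nu/\alpha}.\label{eq:isocap}
\end{gather}
By the Harnack inequality, a non-negative harmonic function in $B(y,2\rho)$ has comparable values on $B(y,\rho)$. If it is harmonic in $B(y,L^2\rho)\setminus B(y,\rho)$, it has comparable values on $\partial B(y,L\rho)$.

Two points of $\Lambda_\ell$ are \emph{neighbours} if their distance is at most $3\ell$. This makes $\Lambda_\ell$ a graph of bounded degree. Put $\Sigma(n)=\sum_{1\le j\le n}j^{-\nu}$. If $K$ is finite and connected, the set $F\subset\Lambda_\ell$ counted by $|K|_\ell$ is connected. Hence $\sum_{y\in F}g(p,y)\ge c\ell^{-\nu}\Sigma(|F|)$ for $p\in K$, and summing against $e_K$ gives
\begin{equation}\label{eq:capupper}
\capa(K)\le C\ell^\nu|K|_\ell/\Sigma(|K|_\ell),\qquad\ell\ge1.
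\end{equation}

\subsection{The loop soup and the free field}

Let $\cL$ be the metric graph loop soup, of intensity $\mu/2$, and let $\cL_A$ consist of its loops contained in $A$. We use the coupling of \cite{Lupu}. The local time of $\cL$ is $\phi^2/2$, the clusters of $\cL$ are the components of $\cE=\{\phi\neq0\}$, and their signs are independent and uniform given $\cL$. The same holds for $\cL_A$ and the field killed outside $A$. Unless stated otherwise, ``cluster'' and $\leftrightarrow$ refer to $\cE$, and paths consist of entire cables.

Increasing functions of $\cL$ satisfy the FKG inequality. Given the loops in the clusters of a finite set of vertices, the remaining loops form a loop soup in the complement of these clusters. Thus, if $f$ and $f'$ are non-negative increasing functions of the loops in the clusters of $z$ and $z'$,
\begin{equation}\label{eq:twoclusters}
\E[ff';z\not\leftrightarrow z']\le\E[f]\,\E[f'].
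\end{equation}
Also $\E[|\phi_z\phi_{z'}|;z\leftrightarrow z']=g(z,z')$ and $\P(z\leftrightarrow z')\le Cg(z,z')$.

The \emph{mass} of a set $A$ is $m(A)=\sum_{p\in A\cap G}|\phi_p|$. For finitely supported $f\ge0$, L\'evy's inequality for the signs gives
\begin{equation}\label{eq:levy}
\P\Big(\max_{\cK\text{ cluster}}\sum_{p\in\cK\cap G}f(p)|\phi_p|\ge a\Big)\le2\P\Big(\Big|\sum_pf(p)\phi_p\Big|\ge a\Big)\le4e^{-a^2/2\sigma^2},
\end{equation}
where $\sigma^2=\sum_{p,p'} f(p)g(p,p')f(p')$. For $\cL_A$, the same holds with the killed Green function.

We import three estimates from \cite{DPR}. The first two are special cases of Remark~3.3 and Proposition~3.1 there, which extend results of \cite{CD1}. For $\rho'\ge\rho\ge1$ and $O\subset B(y,2L\rho)\setminus B(y,L\rho)$,
\begin{gather}
\P\big(B(y,\rho)\leftrightarrow\partial B(y,\rho')\big)\le C(\rho/\rho')^{\nu/2},\label{eq:arm}\\
\P\big(B(y,\rho)\leftrightarrow\partial B(y,L^2\rho)\text{ by loops avoiding }O\big)\le CP_y(T_{B(y,2L\rho)}<H_O).\label{eq:obstacle}
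\end{gather}
To obtain \eqref{eq:obstacle}, one covers $\partial B(y,L^2\rho)$ by boundedly many balls of radius $\rho$. The third estimate is \cite[Proposition~3.5]{DPR}, whose extra hypothesis is verified in \cite[Corollary~4.2]{DPR}. For $r\ge1$ and $\rho\ge Cr$,
\begin{equation}\label{eq:exist}
\P\big(\cL_{\tilde B(y,\rho)}\text{ has a cluster }O\text{ with }\capa(O)\ge c\rho^\nu\text{ and }|O|_r\ge c(\rho/r)^{d_f}\big)\ge1/2.
\end{equation}

\subsection{Seeds}

A loop is \emph{over} $D\subset G$ if all the vertices it visits lie in $D$. Let $A,A'\subset D$ be disjoint, with $A$ finite. For $a,b\in A$, let $Q(a,b)$ be the probability that the walk from $a$ reaches $A'$ and next enters $A$ at $b$, all before leaving $D$. The loops over $D$ with exactly $k$ passages from $A$ to $A'$ have measure $\operatorname{Tr}(Q^k)/k$. Given their endpoints, the passages are independent conditioned walks, see \cite{CS,W1} and \cite[Section~3]{AS}. If $A'\subset B(y,\rho)$ and $B(y,2\rho)\subset D\setminus A$, then the case $k=1$ and the Harnack inequality on $B(y,\rho)$ give
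\begin{equation}\label{eq:twoset}
\mu(\text{loops over $D$ visiting $A$ and $A'$})\ge c\min_{a\in A}P_a(H_{A'}<T_D)\min_{a\in A'}P_a(H_A<T_D).
\end{equation}

Fix $r\ge0$. A \emph{seed in $B(y,\rho)$}, or seed of scale $\rho$, is a cluster $O$ of $\cL_{\tilde B(y,\rho)}$ which contains a loop of diameter at least $c_1\rho$ and satisfies
\begin{equation}\label{eq:seed}
\capa(O)\ge c_1\rho^\nu,\qquad|O|_r\ge c_1(\rho/\rr)^{d_f},\qquad|O|_0\wedge m(O)\ge c_1\rho^{d_f}.
\end{equation}
Here the mass is computed from the local time of $\cL_{\tilde B(y,\rho)}$ alone. The existence of a seed is therefore an increasing event that depends only on $\cL_{\tilde B(y,\rho)}$.

\begin{Lemme}\label{L:seed}
There are $c_1,C_1$ such that each ball of radius $\rho\ge C_1\rr$ has a seed with probability at least $c$.
\end{Lemme}

\begin{proof}
Near the centre $y$, take two balls of radius $\rho'=\rho/(30L)$ whose centres are at distance $\lceil10\rho'\rceil$. Apply \eqref{eq:exist} in the first with $\rr$ in place of $r$, and in the second with $1$ in place of $r$.

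The loops that visit $p$ and no other vertex contribute to the local time at $p$ a Gamma variable of shape $1/2$, independently over $p$. At most $C^k$ connected sets of $k$ vertices contain a given vertex. By a Chernoff bound, outside an event of probability $C\rho^\alpha\exp(-c\rho^{d_f})\le1/4$, the mass of the second cluster is therefore at least $c$ times its cardinality.

Given the two clusters, \eqref{eq:hit} and \eqref{eq:twoset} show that with probability at least $c$ some loop over $B(y,\rho/2)$ visits both. The cluster of this loop is a seed.
\end{proof}

\subsection{Conditioning on the outside of a ball}\label{S:exc}

For $y\in G$ and $\ell\ge1$, let $U=B(y,\ell)$, $U'=B(y,L\ell)$ and $U''=B(y,L^2\ell)$. A loop is \emph{interior} if it is contained in the union of $U''$ and the open cables incident to $U''$. For a loop visiting both $U'$ and $G\setminus U''$, the passages from $U'$ to $G\setminus U''$ are called \emph{excursions}. Let $N=N_{y,\ell}$ be the total number of excursions in $\cL$. Let $\cF=\cF_{y,\ell}$ be generated by the non-interior loops, with each excursion erased except for its endpoints. Given $\cF$, the interior loops form a loop soup, and the $N$ excursions are independent of it and of each other. The \emph{core} of an excursion is its part between its first and last visits to $U$. It may be empty.

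\begin{Lemme}\label{L:exc}
\begin{enumerate}[(i),leftmargin=*]
\item Whatever the endpoints of an excursion, the law of its core is within constant factors of the corresponding law for the diffusion started at a fixed point of $\partial U'$ and stopped on reaching $G\setminus U''$. In particular, it visits $A\subset U$ with probability of order $\ell^{-\nu}\capa(A)$. Moreover $\E[(3/2)^N]\le C$.
\item If an event $E$ is determined by $\cL_{\tilde U}$ and $\cE\cap\tilde U$, then $\P(E\mid\cF)\le C^{N+1}\P(E)$.
\item If $B(y',2L^2\ell')\subset U$, then $\cF\subset\cF_{y',\ell'}$ and $\E[(3/2)^{N_{y',\ell'}}\mid\cF]\le C\exp\{CN(\ell'/\ell)^\nu\}$.
\item Let $k\ge2$ and $A_0,A_1,\dots,A_M\subset U$, with $\capa(A_i)\ge c_1\ell^\nu/k$ for $i\ge1$. The loops over $B(y,L^4\ell)$ that leave $U''$, visit $A_0$, and visit at least $c_2M$ of $A_1,\dots,A_M$ have measure at least $e^{-Ck}\ell^{-\nu}\capa(A_0)$.
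\end{enumerate}
\end{Lemme}

\begin{proof}
Write $T=T_{U''}$. For $z\in\partial U'$, the Harnack inequality gives $P_z(X_T=z')\asymp P_y(X_T=z')$. As $P_z(H_U<\infty)\le CL^{-\nu}$ and $L$ is large, it also gives $P_z(X_T=z'\mid T<H_U)\asymp P_y(X_T=z')$. After its core, a path returns to $\partial U'$ and is from then on conditioned only to avoid $U$. So conditioning on the exit point changes the law of the core by a bounded factor. So does a change of starting point, by the Harnack inequality in $U''\setminus U$.

Let $Q$ be the matrix above for $A=U'$ and $A'=D\setminus U''$, where $D=G$ or $D=B(y,L^4\ell)$. Its rows are comparable to one another, and their sums lie in $[c,1/2]$. Hence
\begin{equation}\label{eq:kexc}
c^k\le\mu(\text{loops over $D$ with exactly $k$ excursions})\le C2^{-k}.
\end{equation}
This completes (i), and it shows that $\P(N=k)\ge c^{k+1}$. On $\{N=k\}$, (i) gives $\P(E\mid\cF)\le C^k\P(E\mid N=k)$, and (ii) follows.

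In (iii), the inclusion is immediate. The interior loops contribute a bounded factor by (i). Each of the $N$ excursions adds at least $j\ge1$ to $N_{y',\ell'}$ with probability at most $C(\ell'/\ell)^\nu2^{-j}$, which gives the second factor.

For (iv), consider loops with $k$ excursions and use \eqref{eq:kexc}. The first excursion visits $A_0$ with probability at least $c\ell^{-\nu}\capa(A_0)$. The other $k-1$ together visit a given $A_i$ with probability at least $c$. They therefore visit at least $c_2M$ of these sets with probability at least $c$.
\end{proof}

\section{Paths in the bulk}\label{S:bulk}

We first attach a seed to each long path when there is room around it. The FKG step in the proof is that of \cite[Lemma~4.4]{DPR}.

\begin{Lemme}\label{L:bulk}
Let $\ell\ge\rho\ge C_1\rr$ and $z\in G$. Let $Y\subset\Lambda_{3\rho}$ be such that each vertex is within distance $20\rho$ of $Y$. With probability at least $1-Ce^{-c\ell/\rho}$, every path in $\cE\cap\tilde B(z,\ell)$ of diameter at least $\ell/10$ is connected, within $\cE\cap\tilde B(z,2\ell)$, to a seed in a ball $B(y',\rho)$ with $y'\in Y$ and $B(y',L\rho)\subset B(z,2\ell)$.
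\end{Lemme}

\begin{proof}
We may assume that $\ell/\rho$ is large. Put $\ell_j=L^{j-7}\ell$. The path contains a crossing from $B(y,\ell_0)$ to $\partial B(y,\ell_2)$ for one of boundedly many $y\in\Lambda_{\ell_0}$. Fix $y$, and decompose $\cL$ as in Section~\ref{S:exc} with $U=B(y,\ell_4)$. Let $\mathcal S$ be the set of vertices of all seeds in the balls $B(y',\rho)\subset U$, $y'\in Y$. For $p\in B(y,2\ell_3)$ and $v\in\{\ell_1,\ell_3\}$,
\begin{equation}\label{eq:annealed}
\E\big[P_p(T_{B(p,2v)}<H_{\mathcal S\setminus B(p,v)})\big]\le Ce^{-c\ell/\rho}.
\end{equation}
Indeed, split $B(p,2v)\setminus B(p,v)$ into shells of width $C\rho$. When the walk first reaches the middle of a shell, some $y'\in Y$ is within distance $20\rho$. By Lemma~\ref{L:seed} and \eqref{eq:hit}, with probability at least $c$ the ball $B(y',\rho)$ has a seed and the walk hits it before leaving the shell. Different shells involve independent loops, so \eqref{eq:annealed} follows.

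Let $\mathcal O$ be the set of vertices of those clusters of interior loops that meet $\mathcal S$. For a fixed set $O$, explore the clusters of its vertices among the interior loops. The event $\{\mathcal O=O\}$ is the intersection of an event determined by this exploration with the decreasing event that the remaining loops form no seed in the balls above. By FKG, given $\mathcal O=O$, the probability that the remaining loops contain a crossing is at most the unconditional probability that the loops avoiding $O$ do. By \eqref{eq:obstacle} and \eqref{eq:annealed} with $p=y$ and $v=\ell_1$, outside an event of probability $Ce^{-c\ell/\rho}$, every crossing covered by interior loops is thus joined to $\mathcal S$ by interior loops.

Any other crossing meets an excursion, which afterwards passes from $B(y,\ell_2)$ to $G\setminus B(y,\ell_3)$. The expected number of such passages of the diffusion is bounded, $\E[N]\le C$, and the excursions are independent of $\mathcal S$. Apply Lemma~\ref{L:exc}(i), and \eqref{eq:annealed} with $v=\ell_3$ at the end of each passage. Outside an event of probability $Ce^{-c\ell/\rho}$, each such passage is followed by a visit to $\mathcal S$ before the excursion leaves $U$.
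\end{proof}

\section{Absence of long paths near the boundary of a ball}\label{S:slab}

From now on $B=B(x,R)$. Let $S(w)=\{p\in G:|d(x,p)-R|\le w\}$.

\begin{Prop}\label{P:slab}
For $z_0\in G$ and $w,n\ge1$ with $nw\le R$,
\[
\P\big(\cE\cap\tilde S(w)\cap\tilde B(z_0,3nw)\text{ contains a path of diameter at least }nw\big)\le C\exp(-n^c).
\]
\end{Prop}

The idea is to explore a positive cluster inside the layer only. By Lemma~\ref{L:bulk}, the full cluster has much mass next to the explored set, so the conditional mean of $\phi$ is large all around that set. This is unlikely by the next lemma, a form of the exploration martingale of \cite{LW,DW}.

Let $D\subset G$ be finite and $o\in D$. Let $K$ be the closure of the component of $o$ in $\{\phi>0\}\cap\tilde D$, with $K=\{o\}$ if $\phi_o\le0$. Put $\mathcal G=\sigma(K,\phi|_K)$ and $h=\E[\phi\mid\mathcal G]$. By the strong Markov property, given $\mathcal G$ the field $\phi-h$ is a free field killed on $K$, and $h$ is the harmonic extension of $\phi|_K$. Flipping the signs of all clusters other than that of $o$ shows that, on $\{\phi_o>0\}$,
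\begin{equation}\label{eq:hmass}
h(p)=\E\big[|\phi_p|1\{p\leftrightarrow o\}\mid\mathcal G\big]\ge0.
\end{equation}

\begin{Lemme}\label{L:mart}
Let $b>0$ and $\Gamma\ge b^{-2}$. Consider the event that $\phi_o>0$ and that some finite $K'\subset G$ satisfies $K\subset\tilde{K'}$, $\capa(K')\ge\Gamma$ and $h\ge b$ on $\partial K'$. Its probability is at most $Cb\exp(-b^2\Gamma/2)$.
\end{Lemme}

\begin{proof}
In this proof $e_K$ and $\capa(K)$ refer to the metric graph. Let $M_A=\sum_pe_A(p)\phi_p$. Given $\mathcal G$, the variable $M_D$ is Gaussian with mean $M_K$ and variance $\capa(D)-\capa(K)$, by the sweeping identity. Also $\E[M_D\phi_o]=1$. Hence
\[
\E\big[e^{\pm bM_K-b^2\capa(K)/2};\phi_o>0\big]=\E\big[e^{\pm bM_D-b^2\capa(D)/2};\phi_o>0\big]=\P(\phi_o>\mp b).
\]
Subtracting, we get $\E[\sinh(bM_K)e^{-b^2\capa(K)/2};\phi_o>0]\le Cb$, and the integrand is non-negative. On the event in question, $M_K=\sum_pe_{K'}(p)h(p)\ge b\capa(K')$. The integrand is then at least $\frac14e^{b^2\Gamma/2}$.
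\end{proof}

In applying the lemma, we must rule out that $K$ screens a part of $\partial K'$ from the places where $h$ is large. Steps 1 and 3 below serve this purpose.

\begin{proof}[Proof of Proposition~\ref{P:slab}]
Replace $(w,n)$ by $(w\sqrt n,\sqrt n)$. We may then assume that $n$ is large, that $w\ge n$, and that the path lies in $\tilde S(w/2)$. By symmetry we may assume that $\phi>0$ on it. Put
\[
S=S(w),\qquad D=S\cap B(z_0,4nw),\qquad\tau=n^\eps,\qquad W=\tau^aw,
\]
where $a=2(d_f+\nu+3)/\nu$ and $\eps>0$ is small. The exponents $C$ in factors $\tau^C$ do not depend on $\eps$. Seeds are taken with $r=0$.

\smallskip\noindent\emph{Step 1: an auxiliary walk.}
Call $(z,z')\in\Lambda_W\times\Lambda_{W/8\tau}$ \emph{admissible} if $d(z,D)\le10W$, $d(z,z')\le10W$ and $d(z',S)\ge W/2\tau$. There are at most $n^C$ such pairs. For each, run a walk independent of $\phi$ from a uniform point of $B(z,W)$. Stop it when it enters $B(z',W/8\tau)$, in which case it \emph{succeeds}, or when it leaves $B(z,11LW)$. By \eqref{eq:hit}, it succeeds with probability at least $c\tau^{-\nu}$.

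Let $\xi_0$ be its starting point, let $\xi_{j+1}$ be its position when it has moved a distance $w$ from $\xi_j$, and let $\xi_J$ be its final position. Comparing mean exit times gives $E[J]\le C(W/w)^{\alpha-\nu}$.

Call a vertex $p$ \emph{inner} if $d(x,p)\le R+3w$. For such $p$, let $p_i$ be the $i$-th point of a fixed geodesic from $p$ to $x$. The \emph{colour} $\pi(p)$ is a point of $\Lambda_W$ within distance $W$ of $p_{\lceil10W\rceil}$. It is defined for all inner $\xi_j$ because $R\gg W$, and only boundedly many colours can occur. An index $j$ is \emph{new} if $j=J$, or if $\xi_j$ is inner and its colour has not occurred before. An index is \emph{marked} if it is new, or if it is the last index before a new one at which $\xi_j$ is inner.

Let $\omega(A)$ be the expected number of marked $j$ with $\xi_j\in A$. There are at most $C$ marked indices. Bounding the probability that the walk hits $B(y,\rho)$, we get $\omega(B(y,\rho))\le C(\rho/W)^\nu$ for all $y$ and $\rho\ge w$. So the deterministic function $f(p)=w^{-\alpha}\omega(B(p,11w))$ satisfies
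\begin{equation}\label{eq:energy}
\sum_{p,p'}f(p)g(p,p')f(p')\le C\sum_{p,p'}\frac{\omega(p)\omega(p')}{(w+d(p,p'))^\nu}\le CW^{-\nu}\log\tau.
\end{equation}

\smallskip\noindent\emph{Step 2: a likely event.}
Call $p\in D$ \emph{long} if its cluster has diameter at least $nw$. Let $\mathsf H$ be the event that the following hold.
\begin{enumerate}[(a)]
\item Each long $p$ is connected within $\cE\cap\tilde B(p,w/2)$ to a seed of scale $w/\tau$ contained in this ball.
\item The cluster of each long $p$ contains a seed of scale $W/\tau$ which lies in $\tilde B(p,W)$, at distance at least $W/\tau$ from $S$.
\item For each admissible pair and each cluster $\cK$, $\sum_{p\in\cK\cap G}f(p)|\phi_p|\le\tau W^{-\nu/2}$.
\end{enumerate}
Then $\P(\mathsf H^c)\le n^Ce^{-c\tau}$. For (c) this follows from \eqref{eq:levy} and \eqref{eq:energy}. For (a) and (b) it follows from Lemma~\ref{L:bulk} and a union bound. In (b) we take $\rho=W/\tau$ and $Y=\{y\in\Lambda_{3\rho}:d(y,S)\ge2\rho\}$. This set is dense enough, since one leaves $S$ at unit speed along a geodesic to $x$.

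\smallskip\noindent\emph{Step 3: the conditional mean is large.}
Fix $o\in D$, and let $K,\mathcal G,h$ be as above. Let $E_o=\{\phi_o>0,\ \diam(K)\ge nw\}$. In this step we work on $E_o\cap\{\P(\mathsf H\mid\mathcal G)\ge1/2\}$. Take $z\in\Lambda_W$ with $3W\le d(z,K)\le7W$. We show that
\begin{equation}\label{eq:hlarge}
h(z)\ge\tau^{-C}w^{-\nu/2}.
\end{equation}

Let $p$ be a vertex of $K$ closest to $z$. By (b) and \eqref{eq:hmass}, some $p'\in B(p,W)$ with $d(p',S)\ge W/\tau$ has $h(p')\ge cW^{-\alpha}(W/\tau)^{d_f}$. Choose $z'\in\Lambda_{W/8\tau}$ within distance $W/8\tau$ of $p'$. Then $(z,z')$ is admissible, and by the Harnack inequality $h\ge\tau^{-C}w^{-\nu/2}$ on $B(z',W/8\tau)$.

On $\mathsf H$, properties (a) and (c) for the cluster of $o$ give
\[
c_1w^{-\alpha}(w/\tau)^{d_f}\,\omega(B(K,10w))\le\tau W^{-\nu/2},\qquad\text{so that}\qquad\omega(B(K,10w))\le\tau^{-\nu-1}.
\]
The last inequality involves only $K$, so it holds whenever $\P(\mathsf H\mid\mathcal G)>0$. Furthermore, $h(X)$ is a non-negative martingale as long as $X$ stays at distance more than $1$ from $K$. By the maximal inequality, started at each $\xi_j$, and the bound on $E[J]$, property (iii) below fails with probability at most $\tau^{-\nu-1}$ if $C$ is large. Hence there is a trajectory of the auxiliary walk such that:
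\begin{enumerate}[(i)]
\item it succeeds;
\item $d(\xi_j,K)>10w$ for each marked $j$;
\item $h(\xi_j)\le\tau^Ch(\xi_i)$ whenever $i\le j$ and the walk stays at distance more than $1$ from $K$ between $\xi_i$ and $\xi_j$.
\end{enumerate}

If $p$ is inner and $d(p,K)>10w$, then $d(p_i,K)\ge\max(10w-i,\,i-4w)\ge(w+i)/4$. A Harnack chain of $O(\log\tau)$ balls along the geodesic gives
\begin{equation}\label{eq:colour}
\tau^{-C}h(p)\le h(\pi(p))\le\tau^Ch(p).
\end{equation}
Let $j$ be new, and let $i$ be the last index before $j$ at which $\xi_i$ is inner. Between $\xi_i$ and $\xi_j$ the walk stays away from $K$. This holds for the first piece by (ii), and for the other pieces because they start from points which are not inner. Thus $h(\xi_j)\le\tau^Ch(\pi(\xi_i))$, by (iii) and \eqref{eq:colour}. If there is no such $i$, then similarly $h(\xi_j)\le\tau^Ch(\xi_0)\le C\tau^Ch(z)$.

The colour $\pi(\xi_i)$ first occurred at an earlier new index $j'$, and $h(\pi(\xi_i))\le\tau^Ch(\xi_{j'})$ by \eqref{eq:colour}. Induction over the boundedly many new indices gives $h(\xi_J)\le\tau^Ch(z)$. Together with (i), this proves \eqref{eq:hlarge}.

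\smallskip\noindent\emph{Step 4: conclusion.}
Let $K'=B(K,5W)$. By \eqref{eq:hlarge} and the Harnack inequality, $h\ge b:=\tau^{-C}w^{-\nu/2}$ on $\partial K'$. By \eqref{eq:isocap}, $\capa(K')\ge cn^{\nu/\alpha}w^\nu$. For small $\eps$, Lemma~\ref{L:mart} therefore gives
\[
\P(E_o)\le Cw^{-\nu/2}e^{-n^c}+\P\big(E_o,\ \P(\mathsf H\mid\mathcal G)<1/2\big)\le Cw^{-\nu/2}e^{-n^c}+2\P(E_o\cap\mathsf H^c).
\]
Let $V$ be the number of long vertices. By \eqref{eq:twoclusters} and \eqref{eq:arm}, $\E[V^2]\le C(nw)^{2d_f}$. If the path exists and $\mathsf H$ occurs, then by (a) the event $E_o$ occurs for at least $c_1(w/\tau)^{d_f}$ vertices $o$. The probability that the path exists is thus at most
\[
\P(\mathsf H^c)+C(\tau/w)^{d_f}\Big((nw)^\alpha w^{-\nu/2}e^{-n^c}+\E[V^2]^{1/2}\P(\mathsf H^c)^{1/2}\Big).
\]
The powers of $w$ cancel, and the result follows.
\end{proof}

\section{Good balls, conditionally on the outside}\label{S:good}

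Let $y\in G$, $\ell\le R$ and $V=B\cap B(y,5\ell)$. We call $(y,\ell)$ \emph{$\delta$-good} if every path in $\cE\cap\tilde B\cap\tilde B(y,3\ell)$ of diameter at least $\ell$ is connected, within $\cE\cap\tilde V$, to a seed in a ball $B(y',\rho)$ with $\rho\ge\delta\ell$ and $B(y',L\rho)\subset V$.

\begin{Prop}\label{P:good}
For $\delta\in(0,1)$, $y\in G$ and $C_1\rr/\delta\le\ell\le R$, almost surely,
\[
\P\big((y,\ell)\text{ is not $\delta$-good}\mid\cF_{y,5\ell}\big)\le C\exp(-\delta^{-c}).
\]
\end{Prop}

When there are few excursions, this follows from the unconditional bound. When there are many, they connect all mesoscopic seeds to each other, and we show that no long path can avoid the resulting network.

\begin{proof}
We may assume that $\delta$ is small. Write $\cF=\cF_{y,5\ell}$ and $N=N_{y,5\ell}$.

\smallskip\noindent\emph{Step 1: few excursions.}
Let $w=\sqrt\delta\,\ell$. By Proposition~\ref{P:slab}, outside an event of probability $C\exp(-\delta^{-c})$, each path in the definition has a vertex $p$ with $B(p,w)\subset V$. Apply Lemma~\ref{L:bulk} with $\rho=\delta\ell$ in the balls $B(z,w/4)$, $z\in\Lambda_{w/8}\cap B(y,4\ell)$. This gives
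\begin{equation}\label{eq:uncond}
\P\big((y,\ell)\text{ is not $\delta$-good}\big)\le C\exp(-\delta^{-c_3}).
\end{equation}
By Lemma~\ref{L:exc}(ii), the proposition holds on $\{N\le\delta^{-c_3/2}\}$.

From now on we condition on $\cF$, with $N>\delta^{-c_3/2}$. For a small constant $\eps>0$, put
\[
n=N^{1/\nu}\wedge\ell,\qquad\xi=\ell/n,\qquad\tau=n^\eps,\qquad\zeta=\tau^3\xi.
\]
Since $n\ge\delta^{-c}$, we may discard events of probability at most $n^C\exp(-\tau^c)$.

\smallskip\noindent\emph{Step 2: a network of seeds.}
A \emph{cell} is a point $v\in\Lambda_\zeta$ with $B(v,4L\zeta)\subset V$. A \emph{hub} is a point $z\in\Lambda_{\ell/10}$ with $B(z,\ell/4)\subset V$. There are at most $n^C$ cells and at most $C$ hubs. By Lemma~\ref{L:seed} and independence in disjoint balls, we may assume the following. For each cell $v$, the ball $B(v,\zeta)$ contains a seed $O_v$ of scale $\zeta/\tau$, with $r=0$. For each hub $z$, the ball $B(z,\ell/10)$ contains a seed $O^*_z$ of scale $(\delta\vee\tau^{-1})\ell$, with the given $r$. The failure probability is at most $n^Ce^{-c\tau^\alpha}+Ce^{-c\delta^{-\alpha}}$. We choose $O_v$ as a function of the loops of diameter at most $2\zeta/\tau$.

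Let $v,v'$ be neighbouring cells. By Lemma~\ref{L:exc}(i) and \eqref{eq:hit}, a given excursion hits $O_v$, and then $O_{v'}$ before leaving $V$, with probability at least
\[
c(\zeta/\tau\ell)^\nu\tau^{-\nu}=c(\tau/n)^\nu\ge c\tau^\nu/N.
\]
Likewise, with probability at least $c\tau^{-2\nu}\ge c\tau^\nu/N$, it hits $O^*_z$ and then, before leaving $V$, the seed of a cell within distance $\zeta$ of the hitting point. The $N$ excursions are independent, so we may assume that all these links are present.

Call a cell $v$ \emph{deep} if $v\in B(y,4\ell)$ and $d(x,v)\le R-5L\zeta$. From a deep cell, follow a geodesic to $x$ for a distance $\ell/2$, or until $x$ is reached. The endpoint is within distance $\ell/10$ of a hub $z$. Continue along geodesics to $z$, and then to the cell linked to $O_z^*$. All points of $\Lambda_\zeta$ within distance $\zeta$ of this route are cells. Hence, for every deep cell $v$, the seed $O_v$ is connected within $\cE\cap\tilde V$ to some $O^*_z$. It remains to connect each path to such a seed $O_v$.

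\smallskip\noindent\emph{Step 3: small seeds along a path.}
Suppose first that $\xi\ge\tau^2$, so that $N(\xi/\ell)^\nu=1$. Let $y'\in\Lambda_\xi\cap B(y,4\ell)$ and take $r=0$. By \eqref{eq:uncond} and Lemma~\ref{L:exc}(ii),(iii), for all $k\ge1$,
\[
\P\big((y',\xi)\text{ is not $\tau^{-1}$-good}\mid\cF\big)\le C(2/3)^k+C^{k+1}\exp(-\tau^{c_3}).
\]
Taking $k=\tau^{c_3/2}$, we may assume that all these $(y',\xi)$ are $\tau^{-1}$-good.

A path as in the definition has at least $cn/\tau^3$ vertices $p_i$ at distance more than $100L\zeta$ from each other and from $x$. Its component $K$ in $\cE\cap\tilde V$ then contains, for each $i$, a seed $O_i$ in a ball $B(y_i,\rho_i)$ with $\rho_i\ge\xi/\tau$ and $B(y_i,L\rho_i)\subset B\cap B(p_i,6\xi)$. If instead $\xi<\tau^2$, we simply put $y_i=p_i$, $\rho_i=0$ and $O_i=\{p_i\}$.

\smallskip\noindent\emph{Step 4: joining the path to the network.}
A loop is \emph{special} if it is over $V$, has diameter larger than $2\zeta/\tau$, and visits a vertex of $O_v$ for some deep cell $v$. Given all other loops, the special loops form a Poisson process. Let $\cE'$ be the union of the ranges of the other loops.

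Let $v_i$ be a deep cell within distance $\zeta$ of the point at distance $7L\zeta$ from $y_i$ on a geodesic to $x$. Put $D_i=B\cap B(p_i,20L\zeta)$. The ball of radius $L\rho_i+j$ around the $j$-th point of this geodesic lies in $D_i$. Apply \eqref{eq:hit} along a chain of $O(\log\tau)$ such balls, using ellipticity for the bounded radii. This shows that the walk goes from any vertex of $O_i$ to $O_{v_i}$ without leaving $D_i$ with probability at least $\tau^{-C}$, and likewise in the opposite direction. The sets $D_i$ are disjoint. By \eqref{eq:twoset}, the special loops visiting a vertex of $K$ thus have measure at least $n\tau^{-C}\ge\sqrt n$, if $\eps$ is small.

The intersection of a special loop with $\tilde V$ is connected. So if $K$ contains no $O_v$ with $v$ deep, then $K$ meets no special loop of $\cL$, and it is a component of $\cE'\cap\tilde V$. Given the non-special loops, a component for which the above measure is at least $\sqrt n$ is avoided with probability at most $e^{-\sqrt n/2}$.

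It remains to check that the expected number of relevant components is at most $n^C$. If $\xi<\tau^2$, this holds because $|V|\le n^C$. Otherwise, each of them contains a seed of scale at least $\xi/\tau$. It therefore has at least $c(\xi/\tau)^{d_f}$ vertices whose cluster of interior loops has diameter at least $c\xi/\tau$. By \eqref{eq:arm}, the expected number of such components is at most $C\ell^\alpha(\xi/\tau)^{-\nu/2-d_f}=C(n\tau)^\alpha$.
\end{proof}

\section{Optimal rates}\label{S:rates}

\subsection{Upper bounds}

Whether $(y',\ell)$ is $\delta$-good is $\cF_{y,5\ell}$-measurable if $d(y,y')>11L^2\ell$. By Proposition~\ref{P:good}, all points of a finite set $F\subset\Lambda_\ell$ thus fail to be $\delta$-good with probability at most $(C\exp(-\delta^{-c}))^{c|F|}$. We fix $\delta$ small, say \emph{good} for $\delta$-good, and put $C_2=C_1/\delta$.

Let $\mathsf G(\ell,k)$ be the event that at least half of the points are good in every finite connected $F\subset\Lambda_\ell$ which meets $B(x,2R)$ and has $|F|\ge k$. Counting connected sets gives
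\begin{equation}\label{eq:peierls}
\P(\mathsf G(\ell,k)^c)\le C(R/\ell)^\alpha e^{-k},\qquad C_2\rr\le\ell\le R,\quad k\ge1.
\end{equation}

\begin{Lemme}\label{L:sizes}
Let $k\ge C$ and $C_2\rr\le\ell\le R$. On $\mathsf G(\ell,k)$, every $K\in\mathcal C_{x,R}$ with $|K|_\ell\ge k$ contains a loop of diameter at least $c\ell$ and satisfies
\begin{equation}\label{eq:sizes}
|K|_r\ge c|K|_\ell(\ell/\rr)^{d_f},\qquad m(K)\ge c|K|_\ell\,\ell^{d_f},\qquad\capa(K)\ge c|K|_\ell^{\nu/\alpha}\ell^\nu.
\end{equation}
If moreover $\diam(K)\ge n\ell$ with $n\ge Ck$, then
\begin{equation}\label{eq:tube}
\capa(K)\ge c\ell^\nu n/\Sigma(n).
\end{equation}
With $\ell=1$, the bound \eqref{eq:tube} holds for every connected set of diameter at least $n\ge1$.
\end{Lemme}

\begin{proof}
If $y\in\Lambda_\ell$ is good and $B(y,\ell)$ meets $K$, then $K$ contains a seed of scale at least $\delta\ell$ inside $B(y,5\ell)$. Summing \eqref{eq:seed} over well separated such $y$ gives the first two bounds. By \eqref{eq:hit}, the walk hits this seed with probability at least $c$ from each point of $B(y,\ell)$. So $\capa(K)$ is at least $c$ times the capacity of the union of these balls, and \eqref{eq:isocap} gives the third bound.

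For \eqref{eq:tube}, take a path in $K$ from a vertex $p_0$ to $\partial B(p_0,n\ell/2)$, stopped there. Let $\gamma$ be a path in $\Lambda_\ell$ that follows it at distance at most $\ell$, and let $A=K\cap B(p_0,n\ell)$. For good $y\in\gamma$, averaging the hitting probability of $A$ over $B(y,\ell)$ gives
\[
\sum_pe_A(p)(\ell+d(p,y))^{-\nu}\ge c.
\]
The sum of $\rho^{1-\nu}$ over $\rho=2^j\ell\le4n\ell$, $j\ge0$, is of order $\ell^{1-\nu}\Sigma(n)$. Hence there is $\rho_y\ge\ell$ with
\[
e_A(B(y,\rho_y))\ge c\rho_y\ell^{\nu-1}/\Sigma(n).
\]
By the Vitali lemma, the good points of $\gamma$ are covered by balls whose radii are at least $\ell$ and have sum $\sigma\le C\capa(A)\ell^{1-\nu}\Sigma(n)$.

Follow $\gamma$, and whenever it enters one of these balls, replace the part up to its last visit to that ball by a shortest path in $\Lambda_\ell$. The result is a connected set with at least $cn\ge k$ points, of which at most $C\sigma/\ell$ are good. On $\mathsf G(\ell,k)$ this forces $\sigma\ge cn\ell$, which is \eqref{eq:tube}. When $\ell=1$, the first display holds for all $y\in\gamma$. The balls then cover $\gamma$, and $\sigma\ge cn$ is automatic.
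\end{proof}

Put $\mathsf k(n)=n^\nu\Sigma(n)$. It is of order $n$, $n\log n$ or $n^\nu$, according to whether $\nu<1$, $\nu=1$ or $\nu>1$.

\begin{proof}[Proof of \eqref{eq:upper} and \eqref{eq:toolarge}]
The case $(\Capa,\Dia)$ is deterministic. For pairs not involving $\Vol_r$ we take $r=0$. In the next four cases $\ell=tR/n$ for some large $n$, and we use \eqref{eq:peierls} with $k\ge cn$. Its right side is then at most $Ct^{-\alpha}e^{-k/2}$.

\smallskip\noindent\emph{Case $(\Dia,\cL)$.} We have $|K|_\ell\ge cn$. Apply Lemma~\ref{L:sizes} with $n=cu$.

\smallskip\noindent\emph{Case $(\Dia,\Vol_r)$.} On $\mathsf G(\ell,cn)$, \eqref{eq:sizes} gives $|K|_r\ge cn^{1-d_f}(tR/\rr)^{d_f}$. This is at least $(sR/\rr)^{d_f}$ for $n=cu^{d_f/(d_f-1)}$. If this choice gives $\ell<C_2\rr$, the same bound on $|K|_r$ follows deterministically from $|K|_r\ge ctR/\rr$.

\smallskip\noindent\emph{Case $(\Dia,\Capa)$.} On $\mathsf G(\ell,cn)$, \eqref{eq:tube} gives $\capa(K)\ge c(tR)^\nu n/\mathsf k(n)$. Take $n=cu^{\nu/(\nu-1)}$ if $\nu>1$, and $n=e^{cu}$ if $\nu=1$. If $\ell<C_2$, or if $\nu<1$, the last statement of Lemma~\ref{L:sizes} shows that the inclusion is deterministic.

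\smallskip\noindent\emph{Case $(\Capa,\Vol_r)$.} By \eqref{eq:capupper}, $|K|_\ell\ge c\mathsf k(n)$. On $\mathsf G(\ell,c\mathsf k(n))$ we get $|K|_r\ge c\mathsf k(n)n^{-d_f}(tR/\rr)^{d_f}$. Choose $n$ such that $\mathsf k(n)n^{-d_f}$ is a large constant times $u^{-d_f}$. Then $\mathsf k(n)\asymp\Psi_{\Capa,\Vol_r}(u)$. If $\ell<C_2\rr$, or if $d_f\le\nu$, use instead the deterministic bound $|K|_r\ge c\mathsf k(tR/\rr)$.

\smallskip\noindent\emph{Case $(\Vol_r,\Capa)$.} Let $k_0=(tR/\rr)^{d_f}$. Suppose that $|K|_r\ge k_0$ and $\capa(K)<(sR)^\nu$. By \eqref{eq:isocap} this requires $k_0\le C(sR)^\alpha$, which we may thus assume. On $\mathsf G(C_2\rr,ck_0)$, which fails with probability at most $Ct^{-\alpha}e^{-ck_0}$, we have $m(K)\ge c(tR)^{d_f}$.

For a small constant $\eta$, put $k=\eta(u^{2d_f}\wedge k_0)$ and $\ell=sRk^{-1/\alpha}$, so that $\ell\ge C_2$. On $\mathsf G(\ell,k)$, taken with $r=0$, the third bound in \eqref{eq:sizes} forces $|K|_\ell\le Ck$. Then $K$ lies in $B(F,\ell)$ for a connected $F\subset\Lambda_\ell$ with $|F|\le Ck$. There are at most $(R/\ell)^\alpha e^{Ck}$ such sets, and $|B(F,\ell)|\le C(sR)^\alpha$ for each. By \eqref{eq:isocap} and \eqref{eq:levy}, the probability that one of them carries mass $c(tR)^{d_f}$ from a single cluster is at most
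\[
C(R/\ell)^\alpha\exp\{Ck-cu^{2d_f}\}.
\]
The constants here do not depend on $\eta$, so this is at most $Ct^{-\alpha}e^{-ck}$ for small $\eta$.

\smallskip\noindent\emph{Case $(\Vol_r,\Dia)$.} If $\diam(K)<sR$, then $\capa(K)\le C(sR)^\nu$, so the previous case applies. In addition $k_0\le C(sR/\rr)^\alpha$. Hence $u^{d_f}\le C(sR/\rr)^{\nu/2}\le C(sR/\rr)^{d_f}$, that is, $u^{2d_f}\le Ck_0$. The minimum with $k_0$ can thus be dropped.

\smallskip
In \eqref{eq:toolarge} we may assume that $C\le a\le C(R/\rr)^{\nu/2}$. The event $\mathsf G(C_2\rr,ca(R/\rr)^{d_f})$ then fails with probability at most $Ce^{-ca^2}$. On this event $m(K)\ge caR^{d_f}$, and \eqref{eq:levy} with $f=1_B$ concludes.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of \eqref{eq:lower}]
In each case we construct an entire cluster $K$ inside $B$. It is positive with probability $1/2$. The scale $\ell$ is a multiple of $R$ which depends only on $s$ and $t$, and $R/\rr$ is as large as needed.

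We first make room for the construction. Let $F\subset\Lambda_\ell$ be finite, $D'=B(F,2L^4\ell)$ and $D=B(F,C\ell)$. By \eqref{eq:arm} and FKG, if $C$ is large, then with probability at least $2^{-|F|}$ the clusters of $\partial D$ avoid $\tilde{D'}$. Condition on these clusters, and suppose that this event occurs. The remaining loops form a loop soup in a set containing $\tilde{D'}$, and every cluster meeting $D'$ is contained in $\tilde D$.

\smallskip\noindent\emph{Cases $(\Vol_r,\Dia)$ and $(\Vol_r,\Capa)$.} Let $F=\{y\}$ with $d(x,y)\le\ell$. Take $\ell=csR$, so that $D$ has diameter less than $sR$ and capacity less than $(sR)^\nu$. Let $\xi=\ell k^{-1/\nu}$. With probability at least $c$, there are $c(\ell/\xi)^\alpha$ well separated balls of radius $\xi$ in $B(y,\ell)$ that have a seed. By Lemma~\ref{L:exc}(iv) with $A_0=B(y,\ell)$, one loop visits a fraction $c_2$ of these seeds with probability at least $e^{-Ck}$. Its cluster has
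\[
|K|_r\ge c(\ell/\xi)^\alpha(\xi/\rr)^{d_f}=c\sqrt k\,(\ell/\rr)^{d_f}.
\]
It suffices to take $k=\lceil Cu^{2d_f}\rceil$.

\smallskip\noindent\emph{Thin clusters.} Consider a connected union of geodesics such that each ball of radius $\rho$ meets at most $C$ of them, where $\rho/\ell$ is large. Let $F$ consist of the points of $\Lambda_\ell$ within distance $\ell$ of this union, and assume that $|F|\ge2$ and $D\subset B$. We require three things of the remaining loops.
\begin{enumerate}[(a)]
\item Each ball $B(y,\ell/10)$, $y\in F$, has a seed. We choose one.
\item For neighbours $y,y'\in F$, a loop over $B(y,4L\ell)$ visits both chosen seeds.
\item No loop in $\tilde D$ has diameter larger than $8L\ell$.
\end{enumerate}
By Lemma~\ref{L:seed}, \eqref{eq:twoset} and FKG, (a) and (b) hold with probability at least $e^{-C|F|}$. Condition (c) concerns other loops, whose measure is at most $C|F|$ by \eqref{eq:kexc}. So with probability at least $e^{-C|F|}$ there is a cluster $K\subset\tilde D$ which contains all the chosen seeds and no loop of diameter larger than $8L\ell$.

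We next bound its volume. The set $D$ has at most $Cj\ell^\alpha$ points in a ball of radius $j\ell\le\rho/2$. For a large constant $j$, this is less than half of the ball. By \eqref{eq:hit} and \eqref{eq:isocap}, the mean exit time of $D$ is therefore at most $C\ell^{\alpha-\nu}$. The killed Green function thus sums over $D\times D$ to at most $C|F|\ell^{2d_f}$. By \eqref{eq:levy}, $\cL_{\tilde D}$ has a cluster of mass larger than $a|F|\ell^{d_f}$ with probability at most $4e^{-ca^2|F|}$, which is negligible for a large constant $a$. Finally, by \eqref{eq:peierls} and \eqref{eq:sizes} at scale $C_2\rr$, we have $|K|_r\le Cm(K)\rr^{-d_f}$ outside an event whose probability tends to $0$ as $R/\rr\to\infty$. Altogether, with probability at least $e^{-C|F|}$, the cluster $K$ also satisfies
\begin{equation}\label{eq:thin}
|K|_r\le C|F|(\ell/\rr)^{d_f},\qquad\capa(K)\le C\ell^\nu|F|/\Sigma(|F|),
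\end{equation}
where the second bound is \eqref{eq:capupper}.

\smallskip\noindent\emph{Cases with $\mathrm X=\Dia$.} Use one geodesic of length $2tR$ from $x$, and $\ell=tR/n$. Then $|F|\asymp n$ and $\diam(K)\ge tR$. By (c) and \eqref{eq:thin}, $K\notin\Mac^s_{x,R}(\mathrm Y)$ for $n=\Psi_{\Dia,\mathrm Y}(Cu)$, whenever this is finite.

\smallskip\noindent\emph{Case $(\Capa,\Vol_r)$.} If $\nu<1$, this follows from the case $(\Dia,\Vol_r)$ with $Ct$ in place of $t$, since $(\Dia,\Capa)$ is deterministic. Let $1\le\nu<d_f$. Put $\Delta=CtR$ and $\ell=\Delta/n$, and define $\rho$ by $(\Delta/\rho)^{\alpha-1}=\mathsf k(n)/n$. Then $\rho/\ell\to\infty$ as $n\to\infty$.

Among the points of $\Lambda_\rho$ within distance $\rho$ of $B(x,\Delta)$, join each pair of neighbours by a geodesic. Then $|F|\asymp(\Delta/\rho)^\alpha\rho/\ell=\mathsf k(n)$. A ball of radius $v\ge\ell$ contains at most $Cv/\ell$ points of $F$ if $v\le\rho$, and at most $C|F|(v/\Delta)^\alpha$ otherwise. So the sum of the normalized equilibrium measures of the seeds has potential at most
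\[
C\ell^{-\nu}\Sigma(n)+C|F|\Delta^{-\nu}\le C|F|\Delta^{-\nu}.
\]
Its total mass is $|F|$, whence $\capa(K)\ge c\Delta^\nu\ge(tR)^\nu$. By \eqref{eq:thin}, $K\notin\Mac^s_{x,R}(\Vol_r)$ when $\mathsf k(n)n^{-d_f}$ is a small constant times $u^{-d_f}$. For this choice $|F|\asymp\Psi_{\Capa,\Vol_r}(u)$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:converse}}

The argument is a form of the principle that crossing probabilities bounded away from $1$ imply hyperscaling, see \cite{BCKS}. The exploration of negative clusters is as in \cite{CD1}.

\begin{proof}
Fix $\eps>0$ small and let $R$ be large. Suppose that a positive path joins $B(x,\eps R)$ to $\partial B$, and that the assumed inclusion holds at radii $2\eps R$ and $R$. Then at least $(s^2\eps R^2)^{d_f}$ pairs in $B(x,2\eps R)\times B$ are connected. The expected number of connected pairs is at most $C(\eps R)^\alpha R^{\alpha-\nu}$. Taking both signs into account, we can fix $\eps$ such that
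\[
\P\big(B(x,\eps R)\leftrightarrow\partial B\big)\le2\big(\tfrac2{10}+Cs^{-2d_f}\eps^{\nu/2}\big)\le\tfrac12.
\]

Let $a(z)=\E[|\phi_z|;z\leftrightarrow\partial B]$. Let $\cK$ be the union of $\partial B$ with the closures of the components of $\{\phi<0\}\cap\tilde B$ that meet it, and let $h$ be the harmonic extension of $\phi|_\cK$. For $z\in B\setminus\partial B$,
\[
a(z)/2=-\E[\phi_z;z\in\cK]=\E[\phi_z;z\notin\cK]=\E[h(z)1\{z\notin\cK\}].
\]
In $\tilde B\setminus\partial B$, the function $h1_{\cK^c}$ is continuous, non-negative, and harmonic where it is positive. So $a$ is subharmonic in $B(x,R/2)$.

Let $\omega$ be the exit distribution of $B(x,\eps R/2)$ from $x$, and put $Z=\sum_z\omega(z)|\phi_z|1\{z\leftrightarrow\partial B\}$. Then $a(x)\le\E[Z]$. By \eqref{eq:twoclusters} and the bound $\sum_{z'}\omega(z')g(z',z)\le g(x,z)$,
\[
\E[Z]^2\le\P(Z>0)\,\E[Z^2]\le\tfrac12\big(\E[Z]^2+C(\eps R)^{-\nu}\big).
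\]
Thus $a(x)\le C(\eps R)^{-\nu/2}$. Finally, $a(x)\ge c\,\P(x\leftrightarrow\partial B)$ by FKG.
\end{proof}

\section{Scaling limits on $\Z^d$}\label{S:gauge}

For the lower bound in Theorem~\ref{T:gauge} we use the mass distribution principle. For the upper bound we follow the classical scheme of \cite{Taylor} and cover most of a cluster by balls in which its mass is atypically large. Here such balls are produced by loops with many excursions.

\begin{proof}[Proof of Theorem~\ref{T:gauge}]
We have $d_f=1+d/2$, and we take $r=0$. Fix $t,\eps>0$. By \eqref{eq:peierls}, \eqref{eq:sizes} and \eqref{eq:levy}, there is $\eta\in(0,1)$ such that for large $n$, with probability at least $1-\eps$,
\begin{equation}\label{eq:massbounds}
m(K)\ge\eta n^{d_f}\ \text{ for all }K\in\Mac^t_{0,n}(\Dia),\qquad m(\cK\cap B(0,2n))\le n^{d_f}/\eta\ \text{ for all clusters }\cK.
\end{equation}
By Skorokhod's theorem, we may couple the loop soups along the subsequence so that each member of $\mathscr E$ is the Hausdorff limit of members of $\mathscr E_n$. Members of $\mathscr E$ have positive diameter. It therefore suffices to treat those of diameter larger than $t$, on an event of probability at least $1-2\eps$. Recall that if each event in a sequence has probability at least $1-2\eps$, then infinitely many of them occur with at least this probability.

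\smallskip\noindent\emph{Lower bound.}
Let $B=B(0,n)$. The \emph{boxes of generation $j$} are the sets $Q=B(y,v)\cap B$ with $v=2^{-j}n\ge1$ and $y\in\Lambda_v$. Write $\phi(Q)=\sum_{p\in Q}\phi_p$. Expanding over the signs of the clusters gives only non-negative terms, so for integers $k\ge0$,
\[
\E\sum_\cK m(\cK\cap Q)^{2k+1}m(\cK\cap B)\le\E\big[\phi(Q)^{2k+1}\phi(B)\big]\le(2k+1)!!\,(Cv^{2d_f})^k\,Cv^dn^2.
\]
Summing over the boxes of generation $j$ and optimizing in $k$, we obtain
\[
\E\sum_Q\sum_\cK m(\cK\cap B)\,m(\cK\cap Q)\,1\{m(\cK\cap Q)>av^{d_f}\}\le Ce^{-ca^2}n^{2d_f}.
\]
Call $Q$ \emph{heavy} for $\cK$ if the indicator equals $1$ for $a=C\sqrt{\log j}$, where $C$ is so large that the right side is at most $Cj^{-2}n^{2d_f}$. Sum over $j\ge j_0$, with $j_0=j_0(\eps,\eta)$ large, and use Markov's inequality and \eqref{eq:massbounds}. With probability at least $1-2\eps$, each $K\in\Mac^t_{0,n}(\Dia)$ keeps mass at least $\eta n^{d_f}/2$ after the removal of all boxes of generation at least $j_0$ that are heavy for its cluster.

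Normalizing the remaining mass gives a probability measure on $n^{-1}K$. It assigns at most $C\mathfrak h(\rho)/\eta$ to each ball of radius $\rho\in[1/n,2^{-j_0}]$. A weak limit of these measures is supported on the limit of $n^{-1}K$, and it satisfies the same bound for all small $\rho$. The limit set therefore has positive $\mathcal H^{\mathfrak h}$-measure.

\smallskip\noindent\emph{Upper bound.}
Let $J$ be large, and let $n$ be large depending on $J$. Put $\ell_j=L^{-5j}n$, $v=\ell_{2J}$ and $k=\lceil c\log J\rceil$, where $c$ is so small that the factor $e^{-Ck}$ in Lemma~\ref{L:exc}(iv) is at least $J^{-1/2}$. Fix $y\in\Lambda_v\cap B(0,n+v)$. For $J\le j<2J$, let $A_j=B(y,\ell_j)\setminus B(y,\ell_j/2)$.

In each $A_j$, fix a family of disjoint balls of radius $\xi_j=\ell_jk^{-1/\nu}$ whose cardinality is of order $k^{d/\nu}$. Call $j$ \emph{stocked} if at least a small fixed fraction of these balls have a seed, and choose one seed in each such ball. By Lemma~\ref{L:seed}, the indices fail to be stocked independently, each with probability at most $\exp(-ck^{d/\nu})$.

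Call $j$ \emph{regular} if $(y',L^{-3}\ell_j)$ is $\delta'$-good, for the ambient ball $B(0,2n)$, for all $y'\in\Lambda_{L^{-3}\ell_j}$ within distance $L^{-3}\ell_j$ of $\partial B(y,3\ell_j/4)$. There are boundedly many such $y'$, and the corresponding balls $U''$ lie in $A_j$. By Proposition~\ref{P:good}, any $i$ given indices are all irregular with probability at most $(C\exp(-\delta'^{-c}))^i$. So if $\delta'$ is a small constant and $J$ is large, then outside an event of probability $L^{-10\nu J}=(v/n)^\nu$, at least $J/2$ indices are both stocked and regular.

For stocked $j$, call a loop \emph{$j$-rich} if it is over $B(y,L^4\ell_j)$, leaves $B(y,L^2\ell_j)$, and visits at least a fraction $c_2$ of the chosen seeds in $A_j$. These classes of loops are disjoint for different $j$, and they contain no loop lying in one of the fixed balls. Given all other loops, the rich loops thus form a Poisson process. A cluster $\cK$ containing a $j$-rich loop satisfies
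\begin{equation}\label{eq:rich}
m(\cK\cap B(y,\ell_j))\ge ck^{d/\nu}\xi_j^{d_f}=c\sqrt k\,\ell_j^{d_f}\ge cn^{d_f}\mathfrak h(\ell_j/n).
\end{equation}

Call $y$ \emph{poor} if some cluster $\cK$ of diameter at least $tn$ meets $B(y,v)$ and contains no rich loop. Such a $\cK$ is a cluster of the non-rich loops. For regular $j$, it satisfies $\capa(\cK\cap B(y,\ell_j))\ge c\ell_j^\nu$. If $J/2$ indices are stocked and regular, the rich loops visiting $\cK$ therefore have measure at least $c\sqrt J$, by Lemma~\ref{L:exc}(iv). Given the non-rich loops, a cluster with this last property is avoided by the rich loops with probability at most $e^{-c\sqrt J}$.

Distinct clusters of the non-rich loops use disjoint sets of loops of $\cL$. By the BK inequality \cite{vdB} and \eqref{eq:arm}, the expected number of them that meet $B(y,v)$ and have diameter at least $tn$ is at most $C(v/tn)^{\nu/2}$. Hence
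\[
\P(y\text{ is poor})\le(v/n)^\nu+C(v/tn)^{\nu/2}e^{-c\sqrt J}.
\]
The expected value of $\mathfrak h(v/n)$ times the number of poor points is thus at most
\[
C\sqrt{\log J}\,\big(L^{-5\nu J}+t^{-\nu/2}e^{-c\sqrt J}\big),
\]
which is less than $\eps$ for large $J$.

Now let $K\in\Mac^t_{0,n}(\Dia)$, and let $\cK$ be the cluster containing it. Each $y\in\Lambda_v$ with $B(y,v)\cap K\neq\emptyset$ is either poor or the centre of a ball satisfying \eqref{eq:rich}. Apply the Vitali lemma to these balls and use \eqref{eq:massbounds}. With probability at least $1-2\eps$, every such $n^{-1}K$ is then covered by balls of radii $\rho_i\in[L^{-10J},3L^{-5J}]$ with $\sum_i\mathfrak h(\rho_i)\le C/\eta$. For large $n$, the doubled balls cover the limit set.

So for each large $J$, with probability at least $1-2\eps$, every member of $\mathscr E$ of diameter larger than $t$ has a cover by balls of radius at most $6L^{-5J}$ whose $\mathfrak h$-sum is at most $C/\eta$. These events decrease in $J$. On their intersection, $\mathcal H^{\mathfrak h}(K)\le C/\eta$ for all such members $K$.
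\end{proof}

\end{document}
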